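\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cl}{\mathrm{cl}}

\title{Static Prices for Two Matroid Rank Buyers:\\ Seven Eighths in General, Optimal at Distance One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two buyers with matroid rank valuations arrive in an unknown order, and each takes a favorite bundle at posted item prices. D\"utting and V\'egh conjectured that some fixed price vector always leads to optimal welfare. This is the basic open case of the question of whether dynamic prices can coordinate gross substitutes markets. The conjecture is known when one matroid is a partition matroid and when both are strongly base orderable.

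We show that for \emph{every} pair of matroids there are static prices with welfare at least $\lfloor \frac78 \OPT\rfloor$, in both arrival orders. We then introduce the \emph{distance} $d$ between two matroids, which is the largest number of items by which their greedy bases can differ. We give polynomial-time prices that lose at most $\lceil d/2\rceil$, whatever the size of the market. For matroids of equal rank at distance at most one, our prices lose nothing. This proves the conjecture for a class that places no restriction on either matroid by itself. The conjecture in full remains open.
\end{abstract}

\section{Introduction}

Posted prices are the simplest way to sell indivisible items. The seller puts a price on each item, and each arriving buyer takes a bundle that she likes best. When valuations are gross substitutes, Walrasian prices exist and support an optimal allocation. They do so, however, only if a coordinator breaks the buyers' ties \cite{CEFF16,HMRRV16}.

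Cohen-Addad, Eden, Feldman and Fiat \cite{CEFF16} showed that unit-demand markets need no coordinator if prices may change between arrivals. They asked whether the same holds for all gross substitutes valuations. Later work treated several kinds of multi-demand markets \cite{BEF20,BBS23,PX22}. The general question is open even for two buyers.

\medskip
\noindent\textbf{Two matroid rank buyers: Background.}
Matroid rank functions are a basic family of gross substitutes valuations. D\"utting and V\'egh conjectured that for two such buyers, one price vector gives optimal welfare in both arrival orders (see \cite{BKK21}).

B\'erczi, Kakimura and Kobayashi \cite{BKK21} proved the conjecture when one matroid is a partition matroid, and when both matroids are strongly base orderable. They also reduced the two-buyer gross substitutes problem to the matroid problem. Their results do not cover, for instance, two graphic matroids that each have a $K_4$ minor. For arbitrary matroids, the published guarantee we know of is the factor $1/2$ for XOS buyers \cite{FGL15}. Table~\ref{tbl:old} summarizes these results.

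\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Matroids} & \textbf{Welfare} & \textbf{Reference}\\ \hline
one is a partition matroid & $\OPT$ & \cite{BKK21}\\
both are strongly base orderable & $\OPT$ & \cite{BKK21}\\
arbitrary & $\frac12\OPT$ & \cite{FGL15}\\ \hline
\end{tabular}
\caption{Earlier guarantees for static prices with two matroid rank buyers.}
\label{tbl:old}
\end{table}

\subsection{Two Allocations Instead of One}

It is natural to fix an optimal allocation and look for prices that steer each buyer to her part of it. Such prices need not exist.

\begin{example}\label{ex:cycle}
There are four items $a,b,c,d$. Buyer 1 wants one of $a,b$ and one of $c,d$. Buyer 2 wants one of $b,c$ and one of $d,a$. Steering buyer 1 to $\{a,c\}$ and buyer 2 to $\{b,d\}$ requires $p_a<p_b<p_c<p_d<p_a$, which is impossible. On the other hand, if $a$ and $c$ are cheaper than $b$ and $d$, then whoever comes first takes $\{a,c\}$, and the welfare is optimal.
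\end{example}

The good prices in Example~\ref{ex:cycle} use two optimal allocations, one for each arrival order, and each is the reverse of the other. In general, no two optimal allocations are related in this way.

\begin{example}\label{ex:k4}
The items are the six edges of $K_4$ on the vertices $a,b,c,d$. Buyer 1 wants a spanning tree. Buyer 2 wants one edge from each of the three perfect matchings. The optimal allocations give buyer 1 a star, and any two stars share an edge. Still, let prices increase along $ac,ad,cd,ab,bc,bd$. If buyer 1 comes first, she takes the star at $a$. If buyer 2 comes first, she leaves the star at $b$. Both outcomes are optimal.
\end{example}

The proofs in \cite{BKK21} choose two allocations that are as different as possible, and then use the special structure of the matroids to order the items on which they agree. We ask what can be done without that structure.

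\medskip
\noindent\textbf{Main Question.} \emph{How much welfare can static prices guarantee for two arbitrary matroid rank buyers, and when is it the optimum?}

\subsection{Our Contribution}

\paragraph{Arbitrary matroids}
Our first result needs no assumption on the valuations.

\medskip
\noindent\textbf{Theorem [arbitrary matroids]:} For any two matroid rank buyers, there are static prices under which the welfare is at least $\lfloor\frac78\OPT\rfloor$ in both arrival orders (see Theorem~\ref{thm:general}).

\paragraph{Similar matroids}
Under distinct prices, a buyer who comes first takes the greedy basis of her matroid. The \emph{distance} $d$ is the largest number of items that buyer 2 would take and buyer 1 would not, over all orderings of the prices (Definition~\ref{def:dist}). For example, suppose that the items are the links of a network which both buyers want to connect, and that each buyer already owns at most $k$ private links. Then $d\le k$, however large the network is.

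\medskip
\noindent\textbf{Theorem [distance $d$]:} Static prices with welfare at least $\OPT-\lceil d/2\rceil$ can be computed in polynomial time (see Theorem~\ref{thm:dist}).

\medskip
\noindent\textbf{Theorem [distance one]:} The D\"utting--V\'egh conjecture holds for matroids of equal rank at distance at most one, and optimal prices can be computed in polynomial time (see Theorem~\ref{thm:one}).

\medskip
The last theorem covers any two elementary quotients of a common matroid, and any two elementary lifts of a common matroid. Every matroid is a member of such a pair. In particular, it covers connected networks in which each buyer owns one private link. Table~\ref{tbl:new} lists our results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Matroids} & \textbf{Welfare} & \textbf{Theorem}\\ \hline
arbitrary & $\lfloor\frac78\OPT\rfloor$ & \ref{thm:general}\\
distance $d$ & $\OPT-\lceil d/2\rceil$ & \ref{thm:dist}\\
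equal rank, distance at most one & $\OPT$ & \ref{thm:one}\\ \hline
\end{tabular}
\caption{New guarantees for static prices with two matroid rank buyers.}
\label{tbl:new}
\end{table}

\paragraph{What remains open}
We do not settle the conjecture in general, and we do not know a market in which any loss is necessary. All of our results concern two buyers and unweighted rank functions.

\subsection{Our Techniques}

A pair of optimal allocations defines a digraph of price constraints, which we call the \emph{conflict graph}. This graph is due to \cite{BKK21}, who observed that optimal prices exist when it is acyclic. We give a quantitative version: a feedback vertex set of size $k$ yields prices that lose at most $\lceil k/2\rceil$.

\paragraph{A fractional certificate}
For general matroids, a cycle of the conflict graph need not lead to a new integral allocation. It does give a feasible direction at any fractional allocation whose decomposition uses the two allocations. We therefore take the most balanced fractional allocation and draw two allocations from it independently. Every cycle must then contain an item that both draws give to its less likely owner. Each item has this property with probability at most $1/4$.

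\paragraph{Reversing an allocation}
For similar matroids, we show that every optimal allocation can be reversed except for $d$ items. The proof applies Frank's weight splitting theorem and combines two inequalities along a chain of level sets. For identical matroids the statement is trivial, and when one matroid is a quotient of the other it is a form of Greene's multiple exchange theorem \cite{Greene73}.

\section{Preliminaries}

\subsection{Markets}

There is a finite set $S$ of items. Buyer $i\in\{1,2\}$ has a matroid $M_i$ on $S$ with rank function $r_i$, and her value for a bundle $X$ is $r_i(X)$. The optimal welfare is
\[
\OPT=\max_{X\subseteq S}\ \bigl(r_1(X)+r_2(S\setminus X)\bigr).
\]
Equivalently, $\OPT$ is the largest size of the union of a basis of $M_1$ and a basis of $M_2$. Each buyer, on arrival, takes a set of remaining items that maximizes her value minus its price. Algorithms access the matroids through rank oracles.

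All our prices are distinct and lie in $(0,1)$. A buyer then takes the cheapest basis of the remaining items, so only the linear order $\prec$ of the prices matters. Write $G_i(\prec)$ for the cheapest, or \emph{greedy}, basis of $M_i$. If buyer $i$ comes first and buyer $j$ second, the welfare is $r_i(S)+r_j(S\setminus G_i(\prec))$.

\begin{definition}[\textbf{Loss}]
The \emph{loss} of an order $\prec$ is $\OPT$ minus the smaller of the two welfare values that arise from the two arrival orders.
\end{definition}

The D\"utting--V\'egh conjecture says that every market has an order with loss $0$.

\subsection{Matroids}

We use standard notation \cite{Oxley11}. An item belongs to the greedy basis exactly when it is not in the closure of its predecessors. Hence the greedy basis contains $r(X)$ items of every prefix $X$ of the order.

\begin{lemma}\label{lem:greedy}
Let $M$ be a matroid on $S$ with rank function $r$.
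\begin{enumerate}
\item Let $B$ be a basis. Suppose that $f\prec g$ whenever $f\in B$, $g\notin B$ and $B-f+g$ is a basis. Then $B$ is the greedy basis for $\prec$.
\item If two orders agree on $S\setminus P$, then their greedy bases have at least $r(S)-|P|$ items in common.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, each $g\notin B$ is preceded by the rest of its fundamental circuit, so it is not in the greedy basis. The greedy basis is therefore contained in $B$, and so equals $B$.

For the second part, let $X$ be the greedy basis of $M/P$ for the common order on $S\setminus P$. An item of $X$ is not spanned by $P$ together with its predecessors in $S\setminus P$. So it is not spanned by its predecessors in either order. Thus $X$ lies in both greedy bases, and $|X|=r(S)-r(P)\ge r(S)-|P|$.
\end{proof}

We need two classical results on matroid intersection (see \cite[Chapter 41]{Schrijver03}). The \emph{basis polytope} of a matroid is the convex hull of the incidence vectors $\chi^B$ of its bases.

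\begin{theorem}[Edmonds \cite{Edmonds70}]\label{thm:edmonds}
The intersection of the basis polytopes of two matroids on $S$ is the convex hull of the incidence vectors of their common bases.
\end{theorem}

\begin{theorem}[Frank \cite{Frank81}]\label{thm:frank}
Let $w\in\mathbb Z^S$, and let $B$ be a common basis of matroids $N_1,N_2$ of maximum $w$-weight. There are $w_1,w_2\in\mathbb Z^S$ with $w=w_1+w_2$ such that $B$ is a basis of $N_i$ of maximum $w_i$-weight for $i=1,2$. A common basis of maximum weight can be found in polynomial time.
\end{theorem}

\subsection{Exact Markets}

A \emph{feasible partition} is a partition $A=(A_1,A_2)$ of $S$ in which $A_i$ is a basis of $M_i$. A market is \emph{exact} if it has a feasible partition. In that case $\OPT=|S|=r_1(S)+r_2(S)$. The following reduction is essentially that of \cite{BKK21}; we include the proof because we need to track the loss.

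\begin{lemma}\label{lem:exact}
Let $\hat B_1,\hat B_2$ be bases of $M_1,M_2$ whose union is as large as possible. Put
\[
C=\hat B_1\cap\hat B_2,\qquad E=\hat B_1\triangle\hat B_2,\qquad M_i'=(M_i/C)|E .
\]
The market $(M_1',M_2')$ is exact and $\OPT=|C|+|E|$. Extend an order $\prec'$ on $E$ to an order $\prec$ on $S$ by placing $C$ first and $S\setminus(C\cup E)$ last. Then $G_i(\prec)=C\cup G_i'(\prec')$, where $G_i'$ is the greedy basis of $M_i'$, and the loss of $\prec$ is at most the loss of $\prec'$.
\end{lemma}

\begin{proof}
The sets $\hat B_1\setminus C$ and $\hat B_2\setminus C$ form a feasible partition of $E$, and $\OPT=|\hat B_1\cup\hat B_2|=|C|+|E|$. The set $C$ is independent in $M_i$ and $C\cup E$ spans $M_i$, which gives the formula for $G_i(\prec)$.

Every independent set of $M_j'$ is independent in $M_j$. So if buyer $i$ comes first, the welfare is at least $|C|+r_i'(E)+r_j'(E\setminus G_i'(\prec'))$. This is $|C|$ plus the corresponding welfare in the smaller market.
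\end{proof}

The bases $\hat B_1,\hat B_2$ can be found in polynomial time by matroid intersection.

\section{The Conflict Graph}\label{sec:conflict}

In this section the market is exact. Let $A$ and $B$ be feasible partitions. We would like buyer 1 to take $A_1$ if she comes first, and buyer 2 to take $B_2$ if she comes first. The items fall into four classes:
\[
U=A_1\cap B_2,\qquad V=A_2\cap B_1,\qquad I=A_1\cap B_1,\qquad O=A_2\cap B_2 .
\]
Both buyers should take the items of $U$, and neither should take those of $V$, so these can be made cheap and expensive respectively. The difficulty lies in $I$ and $O$, where the two partitions agree.

\begin{definition}[\textbf{Conflict graph} \cite{BKK21}]
The \emph{conflict graph} $D(A,B)$ is the bipartite digraph on $I\cup O$ with the following arcs, for $f\in I$ and $g\in O$:
\begin{itemize}
\item $f\to g$ if $A_1-f+g$ is a basis of $M_1$;
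\item $g\to f$ if $B_2-g+f$ is a basis of $M_2$.
\end{itemize}
\end{definition}

A \emph{feedback set} is a set of vertices that meets every directed cycle. The next theorem shows that each vertex of a feedback set can be charged to a buyer of our choice.

\begin{theorem}\label{thm:feedback}
If $F$ is a feedback set of $D(A,B)$, then some order has loss at most $\lceil |F|/2\rceil$. Given $A$, $B$ and $F$, it can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $W=(I\cup O)\setminus F$. Fix a topological order of the subgraph induced by $W$, and an arbitrary reference order on $S\setminus W$. A labeling of the items of $S\setminus W$ as \emph{early} or \emph{late} defines an order on $S$: first the early items in the reference order, then $W$ in the topological order, then the late items in the reference order.

In labeling 1, an item is early if it belongs to $A_1$. In labeling 2, an item is early if it belongs to $B_2$. Call the resulting orders $\prec_1$ and $\prec_2$.

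We claim that $G_1(\prec_1)=A_1$. Suppose that $f\in A_1$, $g\notin A_1$, and $A_1-f+g$ is a basis of $M_1$. If $f,g\in W$, then $f\to g$ is an arc, so $f\prec_1 g$. Otherwise $f$ is early or $g$ is late. Since $f$ is never late and $g$ is never early, again $f\prec_1 g$. The claim follows from Lemma~\ref{lem:greedy}(1). In the same way, $G_2(\prec_2)=B_2$.

The two labelings agree on $U\cup V$, so they differ only on $F$. Split $F$ into sets $F_1,F_2$ of size at most $\lceil|F|/2\rceil$. Let $\prec$ be the order that uses labeling 2 on $F_1$, labeling 1 on $F_2$, and the common labels elsewhere. It agrees with $\prec_1$ outside $F_1$ and with $\prec_2$ outside $F_2$. By Lemma~\ref{lem:greedy}(2),
\[
|G_1(\prec)\setminus A_1|\le|F_1|
\qquad\text{and}\qquad
|G_2(\prec)\setminus B_2|\le|F_2| .
\]
If buyer 1 comes first, she therefore leaves all but $|F_1|$ items of the basis $A_2$ of $M_2$. If buyer 2 comes first, she leaves all but $|F_2|$ items of the basis $B_1$ of $M_1$. In both cases the first buyer obtains her full rank, so the loss is at most $\max\{|F_1|,|F_2|\}$.
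\end{proof}

\paragraph{Remark}
The conflict graph is bipartite, so each of $I$ and $O$ is a feedback set. Taking $A=B$ thus already gives welfare $\lfloor\frac34\OPT\rfloor$. The next two sections choose the pair $(A,B)$ more carefully.

\section{Arbitrary Matroids}\label{sec:general}

We show that an exact market always has a pair of partitions with a small feedback set.

\begin{lemma}\label{lem:sample}
Every exact market has feasible partitions $A,B$ such that $D(A,B)$ has a feedback set of size at most $\frac12\min\{r_1(S),r_2(S)\}$.
\end{lemma}

\begin{proof}
Let $P_i$ be the basis polytope of $M_i$, and let
\[
Q=\{z\in P_1:\ \mathbf 1-z\in P_2\}.
\]
This is the intersection of the basis polytopes of $M_1$ and of the dual matroid $M_2^*$. By Theorem~\ref{thm:edmonds}, it is the convex hull of the vectors $\chi^{A_1}$ over feasible partitions $A$.

Let $z$ minimize $\sum_{e}z_e^2$ over $Q$. Choose a probability distribution $\lambda$ on feasible partitions with
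\[
z=\sum_A\lambda_A\chi^{A_1},
\qquad\text{and hence}\qquad
\mathbf 1-z=\sum_A\lambda_A\chi^{A_2}.
\]
Draw $A$ and $B$ independently from $\lambda$, and define
\[
F=\{f\in I:\ z_f\le\tfrac12\}\ \cup\ \{g\in O:\ z_g>\tfrac12\}.
\]

We first show that $F$ is always a feedback set. Suppose that
\[
f_1\to g_1\to f_2\to\cdots\to f_t\to g_t\to f_{t+1}=f_1
\]
is a cycle that avoids $F$, with $f_s\in I$ and $g_s\in O$. Then $z_{g_s}\le\frac12<z_{f_s}$ for all $s$. Put $h=\sum_{s=1}^t(\chi^{\{g_s\}}-\chi^{\{f_s\}})$, and let $0<\varepsilon\le\min\{\lambda_A,\lambda_B\}/t$. We have
\begin{align}
z+\varepsilon h
&= z+\varepsilon\sum_{s=1}^t\bigl(\chi^{A_1-f_s+g_s}-\chi^{A_1}\bigr),\label{eq:dir1}\\
\mathbf 1-(z+\varepsilon h)
&= \mathbf 1-z+\varepsilon\sum_{s=1}^t\bigl(\chi^{B_2-g_s+f_{s+1}}-\chi^{B_2}\bigr).\label{eq:dir2}
\end{align}
Equation~\eqref{eq:dir1} moves weight $t\varepsilon\le\lambda_A$ from $A_1$ to other bases of $M_1$, so $z+\varepsilon h\in P_1$. Equation~\eqref{eq:dir2} moves weight $t\varepsilon\le\lambda_B$ from $B_2$ to other bases of $M_2$, so $\mathbf 1-(z+\varepsilon h)\in P_2$. Thus $z+\varepsilon h\in Q$.

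The derivative of the objective at $z$ in the direction $h$ is $2\sum_s(z_{g_s}-z_{f_s})$, which is negative. This contradicts the choice of $z$.

It remains to bound the size of $F$. By independence, an item $e$ lies in $I$ with probability $z_e^2$ and in $O$ with probability $(1-z_e)^2$. Therefore
\[
\mathbb E|F|
=\sum_e\min\{z_e,1-z_e\}^2
\le\frac12\sum_e\min\{z_e,1-z_e\}
\le\frac12\min\{r_1(S),r_2(S)\}.
\]
The last inequality holds because $\sum_e z_e=r_1(S)$ and $\sum_e(1-z_e)=r_2(S)$. Some outcome of the two draws meets this bound.
\end{proof}

\begin{theorem}\label{thm:general}
For any two matroid rank buyers, there are static prices under which the welfare is at least $\lfloor\frac78\OPT\rfloor$ in both arrival orders.
\end{theorem}

\begin{proof}
Pass to the exact market of Lemma~\ref{lem:exact}. Its two ranks add up to $|E|\le\OPT$, so the smaller one is at most $\OPT/2$. Lemma~\ref{lem:sample} gives a feedback set of size at most $\OPT/4$, and Theorem~\ref{thm:feedback} gives an order with loss at most $\lceil\OPT/8\rceil$. By Lemma~\ref{lem:exact}, the same bound holds in the original market. Finally, $\OPT-\lceil\OPT/8\rceil=\lfloor\frac78\OPT\rfloor$.
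\end{proof}

\section{Matroids at Small Distance}\label{sec:distance}

\subsection{The Distance Between Two Matroids}

\begin{definition}[\textbf{Distance}]\label{def:dist}
The \emph{distance} from $M_1$ to $M_2$ is
\[
d(M_1,M_2)=\max_{\prec}\ |G_2(\prec)\setminus G_1(\prec)|,
\]
where the maximum is over all linear orders on $S$.
\end{definition}

The distance is symmetric when the ranks are equal. Otherwise we may name the buyers so that $r_1(S)\ge r_2(S)$, which gives the smaller of the two values. By the formula for $G_i(\prec)$ in Lemma~\ref{lem:exact}, passing to the exact market does not increase the distance. It also preserves the difference of the ranks.

A matroid $N$ is a \emph{quotient} of $K$, and $K$ is a \emph{lift} of $N$, if $\cl_K(X)\subseteq\cl_N(X)$ for every $X\subseteq S$. The quotient or lift is \emph{elementary} if the ranks differ by one.

\begin{proposition}\label{prop:quot}
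We have $d(M_1,M_2)\le k$ in each of the following cases:
\begin{enumerate}
\item $M_1$ and $M_2$ have a common lift of rank at most $r_1(S)+k$;
\item $M_1$ and $M_2$ have a common quotient of rank at least $r_2(S)-k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For any order, the greedy basis of a quotient is contained in the greedy basis of the original matroid. In the first case, $G_1$ and $G_2$ both lie in a set of size at most $|G_1|+k$. In the second case, they both contain a set of size at least $|G_2|-k$.
\end{proof}

The next lemma is the only property of the distance that we need. Write $\Delta=r_1-r_2$.

\begin{lemma}\label{lem:chain}
For every chain $X_1\subseteq Y_1\subseteq X_2\subseteq Y_2\subseteq\cdots\subseteq X_t\subseteq Y_t$ of subsets of $S$,
\[
\sum_{k=1}^t\bigl(\Delta(X_k)-\Delta(Y_k)\bigr)\le d(M_1,M_2).
\]
\end{lemma}

\begin{proof}
Take an order in which every set of the chain is a prefix, and put $L_k=Y_k\setminus X_k$. Then $|G_i\cap L_k|=r_i(Y_k)-r_i(X_k)$, so
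\[
\Delta(X_k)-\Delta(Y_k)=|G_2\cap L_k|-|G_1\cap L_k|\le|(G_2\setminus G_1)\cap L_k| .
\]
The sets $L_k$ are disjoint, and the lemma follows by summing.
\end{proof}

\subsection{Reversing a Feasible Partition}

\begin{lemma}\label{lem:reverse}
Let $A$ be a feasible partition of an exact market, and let $B$ be a feasible partition that maximizes $|B_1\cap A_2|$. Then $|A_2\cap B_2|\le d(M_1,M_2)$.
\end{lemma}

\begin{proof}
The set $B_1$ is a common basis of $M_1$ and $M_2^*$ of maximum weight for $w=\chi^{A_2}$. Take $w_1,w_2$ from Theorem~\ref{thm:frank} and put $q=w_2$. Then $B_2$ is a basis of $M_2$ of minimum $q$-weight. Also, $B_1$ is a basis of $M_1$ of minimum weight for $-w_1=q-\chi^{A_2}$.

For each integer $k$, define
\[
X_k=\{e:\ q_e\le k\},\qquad
L_k=\{e\in A_2:\ q_e=k+1\},\qquad
Y_k=X_k\cup L_k .
\]
Then $X_k\subseteq Y_k\subseteq X_{k+1}$, and the sets $L_k$ partition $A_2$. Moreover, $Y_k$ is the set of items on which $q-\chi^{A_2}$ is at most $k$.

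A minimum-weight basis spans every lower level set of its weight function. Hence
\begin{equation}\label{eq:tight}
r_2(X_k)=|B_2\cap X_k|
\qquad\text{and}\qquad
r_1(Y_k)=|B_1\cap Y_k| .
\end{equation}
Since $A_1$ and $A_2$ are independent in $M_1$ and $M_2$ respectively, we also have
\begin{equation}\label{eq:indep}
r_1(X_k)\ge|A_1\cap X_k|
\qquad\text{and}\qquad
r_2(Y_k)\ge|A_2\cap Y_k| .
\end{equation}

For $X\subseteq S$, let
\[
m(X)=|A_1\cap X|-|B_2\cap X|=|B_1\cap X|-|A_2\cap X| .
\]
The two expressions agree because $A$ and $B$ are both partitions. Combining \eqref{eq:tight} and \eqref{eq:indep} gives $\Delta(X_k)\ge m(X_k)$ and $\Delta(Y_k)\le m(Y_k)$. The function $m$ is additive and $L_k$ is disjoint from $A_1$, so
\[
\Delta(X_k)-\Delta(Y_k)\ \ge\ -m(L_k)\ =\ |B_2\cap L_k| .
\]
Summing over the finitely many $k$ with $L_k\neq\emptyset$ and applying Lemma~\ref{lem:chain} yields $|B_2\cap A_2|\le d(M_1,M_2)$.
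\end{proof}

\begin{theorem}\label{thm:dist}
For any two matroid rank buyers, static prices with welfare at least
\[
\OPT-\lceil d(M_1,M_2)/2\rceil
\]
in both arrival orders can be computed in polynomial time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:exact}, we may assume that the market is exact and that a feasible partition $A$ is known. Compute the partition $B$ of Lemma~\ref{lem:reverse} by weighted matroid intersection. The set $O=A_2\cap B_2$ is a feedback set of $D(A,B)$, and its size is at most $d(M_1,M_2)$. Now apply Theorem~\ref{thm:feedback}.
\end{proof}

Note that the algorithm does not need to know the distance.

\subsection{Optimal Prices at Distance One}

At distance one, Theorem~\ref{thm:dist} may lose a single unit. When the ranks are equal we can recover it by allowing the two partitions to exchange roles.

\begin{theorem}\label{thm:one}
If $r_1(S)=r_2(S)$ and $d(M_1,M_2)\le1$, then there are static prices that give optimal welfare in both arrival orders. They can be computed in polynomial time.
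\end{theorem}

\begin{proof}
By Lemma~\ref{lem:exact}, we may assume that the market is exact. Take $A$ and $B$ as in Lemma~\ref{lem:reverse}, and define $U,V,I,O$ as in Section~\ref{sec:conflict}. Then $|O|\le1$. Since $A_1=U\cup I$ and $B_2=U\cup O$ have the same size, $|I|=|O|$.

If $I=O=\emptyset$, then Theorem~\ref{thm:feedback} applies with $F=\emptyset$. Otherwise write $I=\{f\}$ and $O=\{g\}$, so that
\[
A_1=U+f,\qquad A_2=V+g,\qquad B_1=V+f,\qquad B_2=U+g .
\]
There are three cases.
\begin{itemize}
\item \emph{$U+f$ is not a basis of $M_2$.} Use the order $U,f,g,V$. If buyer 1 comes first, she takes $A_1$ and leaves $A_2$. If buyer 2 comes first, she skips $f$, takes $B_2$ and leaves $B_1$.
\item \emph{$V+g$ is not a basis of $M_1$.} Use the order $V,g,f,U$. If buyer 2 comes first, she takes $A_2$ and leaves $A_1$. If buyer 1 comes first, she skips $g$, takes $B_1$ and leaves $B_2$.
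\item \emph{Neither of the above holds.} Then $U+f$ and $V+g$ are both bases of both matroids. Use the order $U,f,g,V$. Whoever comes first takes $U+f$ and leaves $V+g$.
\end{itemize}
In each case both buyers obtain a basis, so the loss is $0$. Two rank queries determine the case.
\end{proof}

The following corollary is immediate from Proposition~\ref{prop:quot} and Theorem~\ref{thm:one}.

\begin{corollary}\label{cor:elem}
The D\"utting--V\'egh conjecture holds for any two elementary quotients of a common matroid, and for any two elementary lifts of a common matroid.
\end{corollary}

We close with the application from the introduction.

\begin{example}
Let $S$ be the edge set of a connected graph $H$. Buyer $i$ owns a set $Z_i$ of at most $k$ further links between vertices of $H$. Her value for $X\subseteq S$ is the number by which adding $X$ to $Z_i$ reduces the number of connected components.

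Each $M_i$ is a quotient of the graphic matroid of $H$, and its rank is smaller by at most $k$. By Proposition~\ref{prop:quot} and Theorem~\ref{thm:dist}, static prices lose at most $\lceil k/2\rceil$. If each buyer owns exactly one link, which is not a loop, then Corollary~\ref{cor:elem} gives optimal prices. When $H$ is a complete graph on at least five vertices, both of these matroids have a $K_4$ minor. Neither is then strongly base orderable, so the results of \cite{BKK21} do not apply.
\end{example}

\end{document}
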